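\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ands}{\quad\mbox{and}\quad}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Rat}{\operatorname{Rat}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BT}{{\mathbb T}}
\newcommand{\BD}{{\mathbb D}}
\newcommand{\BP}{{\mathbb P}}
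\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\inn}[2]{\langle #1,#2\rangle}
\newcommand{\wtil}[1]{\widetilde{#1}}
\newcommand{\mat}[1]{\begin{bmatrix}#1\end{bmatrix}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\si}{\sigma}
\newcommand{\vph}{\varphi}
\newcommand{\wL}{L^{1,\infty}_0}

\begin{document}

\title[Toeplitz-like operators: the adjoint and Sarason's problem]{Toeplitz-like operators with general matrix symbols: the adjoint and Sarason's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Groenewald, ter Horst, Jaftha and Ran computed the adjoint of a Toeplitz-like operator on $H^p$ with a scalar rational symbol. We compute the adjoint of every closed, densely defined operator from $H^p_n$ to $H^p_m$, $1<p<\infty$, that has a shift invariant domain and satisfies the Toeplitz identity. We also determine all these operators, which solves a problem of Sarason. Each has a unique symbol and is generated by one outer function. For $p=2$ they correspond bijectively to certain pairs of non-extreme Schur functions, and the adjoint is obtained by interchanging the two functions. Finally, we give a sharp integrability condition under which the symbol alone determines the operator.
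\end{abstract}

\maketitle

\section{Introduction}

Let $\om$ be a scalar rational function whose poles on the unit circle $\BT$ are the roots of the polynomial $q_0$, and let $T_\om$ be the Toeplitz-like operator on $H^p$ introduced in \cite{G1}. Groenewald, ter Horst, Jaftha and Ran \cite[Theorem 1.1]{G3} proved that $T_\om^*$ is the restriction of $T_{\ov{\om}}$ to $q_0H^{p'}$, and they found its kernel and range. They also showed that $T_\om$ belongs to a class of operators which Sarason \cite[Section 8]{S08} had defined by algebraic conditions. Sarason asked whether this class can be characterized, and whether its members are in some sense determined by a symbol. In this paper we answer both questions and compute the adjoint of every operator in the class, allowing rectangular matrix symbols.

We need some notation. Throughout, $1<p<\infty$ and $1/p+1/p'=1$. We write $\si$ for normalized Lebesgue measure on $\BT$, $\cP$ for the polynomials, $\BP$ for the Riesz projection and $N^+$ for the Smirnov class of the disc $\BD$. Functions in $N^+$ are identified with their boundary values. Set $N_0^+=zN^+$ and $N_0^-=\{\ov{\psi}\mid\psi\in N_0^+\}$. For measurable functions on $\BT$ define
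\[
\cL=\{\om\mid \log^+|\om|\in L^1\}\ands
\wL=\{Q\mid t\,\si(|Q|>t)\to0\mbox{ as }t\to\infty\}.
\]
A vector or matrix function belongs to a class if its entries do, and subscripts indicate sizes. A square matrix function $G$ is \emph{outer} if $G$ and $G^{-1}$ are in $N^+$. The pointwise conjugate transpose of $\Om$ on $\BT$ is $\Om^*$. Adjoints of operators refer to the pairing $\inn{f}{h}=\int h^*f\,d\si$.

For a closed, densely defined operator $T\,(H^p_n\to H^p_m)$, Sarason's conditions read:
\begin{itemize}
\item[(S1)] $z\Dom(T)\subset\Dom(T)$;
\item[(S2)] $\BP(z^{-1}T(zf))=Tf$ for $f\in\Dom(T)$;
\item[(S3)] if $f\in\Dom(T)$ and $f(0)=0$, then $z^{-1}f\in\Dom(T)$.
\end{itemize}
We call $T$ a \emph{Sarason-Toeplitz operator} if it satisfies (S1) and (S2). This agrees with the terminology of \cite{R16}, because (S3) will turn out to be automatic.

For $\Om\in\cL_{m\times n}$ define $T_\Om\,(H^p_n\to H^p_m)$ by
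\begin{equation}\label{TOm}
\Dom(T_\Om)=\{f\in H^p_n\mid \Om f=y+\rho\mbox{ with }y\in L^p_m,\ \rho\in N_0^-\},\quad T_\Om f=\BP y.
\end{equation}
For rational $\Om$ this is the operator of \cite{G1,G4}; see Section \ref{S:rational}. Let $T_\Om^0$ be its restriction to $\{f\in H^p_n\mid \Om f\in L^p_m\}$. If $G$ is an $n\times n$ outer function with columns in $\Dom(T_\Om)$, let $T_{\Om,G}$ be the closure of $T_\Om|_{G\cP_n}$. Our main result is the following.

\begin{theorem}\label{T:main1}
The Sarason-Toeplitz operators from $H^p_n$ to $H^p_m$ are precisely the operators $T=T_{\Om,G}$, where $\Om\in\cL_{m\times n}$ and $G$ is outer with columns in $\Dom(T_\Om)$. The function $\Om$, called the symbol of $T$, is uniquely determined by $T$, and $T_\Om^0\subset T\subset T_\Om$. The adjoint is given by
\begin{equation}\label{adj}
\Dom(T^*)=\{h\in\Dom(T_{\Om^*})\mid h^*\Om G\in\wL\}\ands T^*=T_{\Om^*}|_{\Dom(T^*)}.
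\end{equation}
Both $T$ and $T^*$ satisfy \textup{(S1)--(S3)}.
\end{theorem}

Thus one obtains all Sarason-Toeplitz operators by freely choosing an outer $G\in H^p_{n\times n}$, a function $U\in H^p_{m\times n}$ and an $n\times m$ function $\Psi\in N_0^+$, and setting $\Om=(U+\Psi^*)G^{-1}$.

The next theorem concerns $T_\Om$ itself and shows how far the formula of \cite{G3} remains valid.

\begin{theorem}\label{T:main2}
Let $\Om\in\cL_{m\times n}$, let $A$ be outer with $AA^*=(I+\Om\Om^*)^{-1}$, and set $\Phi=\Om^*A\in L^\infty$. Then $T_\Om^*$ is the closure of $T^0_{\Om^*}=T_{\Om^*}|_{AH^{p'}_m}$. The closure can be omitted if $\Phi\in H^\infty+C(\BT)$, in particular if $\Om$ is rational. For $p=2$ it can be omitted if and only if $\dist(\Phi,H^\infty)<1$. Whenever it can be omitted,
\[
\Dom(T_\Om^*)=AH^{p'}_m,\quad \Ker(T_\Om^*)=A\Ker(T_\Phi),\quad \Ran(T_\Om^*)=\Ran(T_\Phi).
\]
\end{theorem}

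After preparations in Section \ref{S:TOm}, we prove Theorem \ref{T:main2} in Section \ref{S:max} and Theorem \ref{T:main1} in Section \ref{S:general}.

The function $G$ in Theorem \ref{T:main1} is not unique. For $p=2$ there is a one-to-one parametrization, with explicit domains. Let $\cS_{m\times n}$ be the set of $C\in H^\infty_{m\times n}$ with $\|C\|_\infty\leq1$ and $\log\det(I-C^*C)\in L^1$. For such $C$, let $A_C$ be the outer function with $A_C^*A_C=I-C^*C$ and $A_C(0)>0$. Let $\cH(C)$ be the de Branges-Rovnyak space, with reproducing kernel $(I-C(z)C(w)^*)/(1-z\ov{w})$. We call $(B,C)\in\cS_{n\times m}\times\cS_{m\times n}$ \emph{admissible} if the Herglotz measure of $(I-BC)(I+BC)^{-1}$ is absolutely continuous.

\begin{theorem}\label{T:main3}
Let $p=2$. For each admissible pair $(B,C)$ there is a Sarason-Toeplitz operator $T[B,C]$ with symbol and domain
\begin{equation}\label{BC}
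\Om=(A_B^*)^{-1}(C+B^*)A_C^{-1}\ands \Dom(T[B,C])=A_C(I+BC)^{-1}\cH(B).
\end{equation}
The pair $(C,B)$ is admissible as well, and
\[
T[B,C]^*=T[C,B].
\]
Every Sarason-Toeplitz operator from $H^2_n$ to $H^2_m$ equals $T[B,C]$ for exactly one admissible pair with $B(0)=0$.
\end{theorem}

This is proved in Section \ref{S:two}. In Section \ref{S:symmetric} we ask when $T_\Om$ is the only Sarason-Toeplitz operator with symbol $\Om$. This is equivalent to the classical identity $T_\Om^*=T_{\Om^*}$.

\begin{theorem}\label{T:main4}
Let $\Om\in\cL_{m\times n}$ and $\Lambda(t)=\int\log^+(\|\Om\|/t)\,d\si$. If
\begin{equation}\label{logint}
\int_1^\infty\frac{\log\Lambda(t)}{t^2}\,dt=-\infty,
\end{equation}
then $T_\Om^*=T_{\Om^*}$ for every $p$. When $\log^+\|\Om\|\in L^r$ for some $r>1$, condition \eqref{logint} is equivalent to
\begin{equation}\label{logint2}
\int_1^\infty\frac{\log\si(\|\Om\|>t)}{t^2}\,dt=-\infty.
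\end{equation}
If \eqref{logint2} fails, then for each $p$ there is a scalar $\om$, real when $p=2$, such that $|\om|$ has the same distribution as $\|\Om\|$ and $T_\om^*\neq T_{\om^*}$.
\end{theorem}

For instance, \eqref{logint} holds if $\exp(\varepsilon\|\Om\|)\in L^1$ for some $\varepsilon>0$, and hence for all symbols in BMO.

The closest earlier work on Sarason's problem concerns $m=n=1$ and $p=2$. The analytic and co-analytic operators, which are the cases $B=0$ and $C=0$ of Theorem \ref{T:main3}, were described by Sarason \cite{S08} and Su\'arez \cite{Su}. Rosenfeld \cite{R16} showed that (S1)--(S3) pass to the adjoint, and he proposed a formal series, the sub-symbol, as a candidate for the symbol. He obtained a symbol when the numerator of this series is in $L^2$ for some outer function in the domain. He left open whether there is always a nonzero function in the domain with numerator in $L^2$. Our construction starts from his series, and shows that these functions form the dense set $\Dom(T^0_\Om)$.

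For scalar symbols the operator $T_\om^0$ has been studied in \cite{CMP,Ca}, and Toeplitz matrices with unbounded real symbols in \cite{Ha,Rov}. The class $\cL$ already appears in \cite{Ca,Rov}. Rational matrix symbols are treated in \cite{G4,G5}. In Section \ref{S:rational} we return to them, and we settle the problem on Toeplitz matrices posed in \cite[Section 2]{G5}.

\section{The operator $T_\Om$ for $\Om\in\cL$}\label{S:TOm}

We use the following classical facts; see \cite{Ga} for the first two and \cite{WM,RR} for the third.
\begin{itemize}
\item[(F1)] (Smirnov) $N^+\cap L^r=H^r$ for $0<r\leq\infty$. Hence integrable functions in $N_0^+$ or $N_0^-$ have integral zero, and $N_0^-\cap L^p$ is the kernel of $\BP$ in $L^p$.
\item[(F2)] (Kolmogorov) For $k\in L^1$ the function $\BP k=\sum_{j\geq0}\widehat{k}(j)z^j$ is in $N^+$, we have $k-\BP k\in N_0^-$, and $t\,\si(|\BP k|>t)\leq c\|k\|_1$. Approximating $k$ by trigonometric polynomials gives $\BP k\in\wL$.
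\item[(F3)] (Wiener-Masani) Let $\Delta$ be a positive definite matrix function on $\BT$ with $\Delta\in\cL$ and $\log\det\Delta\in L^1$. Then $\Delta=GG^*$ for a unique outer $G$ with $G(0)>0$. The same holds with $G^*G$ in place of $GG^*$.
\end{itemize}
Usually (F3) is stated for integrable $\Delta$. One reduces to that case by multiplying with the squared modulus of a scalar outer function. Note also that $\wL$ is a vector space containing $L^1$. By reflexivity, a closable densely defined operator $T$ has a densely defined adjoint, and $T^{**}$ is its closure.

By (F1), $T_\Om$ is well defined, and its graph consists of the pairs $(f,u)\in H^p_n\times H^p_m$ with
\begin{equation}\label{graph}
\Om f-u\in N_0^-.
\end{equation}

\begin{lemma}\label{L:basic}
The operator $T_\Om$ is closed and satisfies \textup{(S1)--(S3)}, and $T_\Om^0$ is densely defined. If $T_\Om f=u$ and $\Om f=u+\psi^*$, with the row $\psi=\sum_{i\geq1}\psi_iz^i$ in $N_0^+$, then
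\begin{equation}\label{shift}
T_\Om(z^jf)=z^ju+\sum_{i=1}^j\psi_i^*z^{j-i}\quad(j\geq0).
\end{equation}
\end{lemma}

\begin{proof}[\bf Proof]
Let $a$ be a scalar outer function with $|a|=(1+\|\Om\|)^{-1}$. Then $\Dom(T_\Om^0)$ contains the dense set $aH^p_n$. Since $\ov{a}N_0^-=N_0^-$, condition \eqref{graph} is equivalent to $\BP(\ov{a}\Om f)=\BP(\ov{a}u)$, so the graph is closed. Formula \eqref{shift} follows from $\psi-\sum_{i\leq j}\psi_iz^i\in z^jN_0^+$, and it gives (S1) and (S2). Finally, (S3) follows from \eqref{TOm}, because $z^{-1}N_0^-\subset N_0^-$.
\end{proof}

Denote the right hand side of \eqref{shift} by $u_j$. For $h\in H^{p'}_m$ and $v\in H^{p'}_n$, a comparison of coefficients gives
\begin{equation}\label{gen}
\sum_{j\geq0}\ov{\big(\inn{u_j}{h}-\inn{z^jf}{v}\big)}\,z^j=\psi h-\BP(f^*v-u^*h).
\end{equation}
This identity of formal power series holds for all $f\in H^p_n$, $u\in H^p_m$ and every formal row $\psi=\sum_{i\geq1}\psi_iz^i$.

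In the rest of this section $f\in\Dom(T_\Om)$ and $h\in\Dom(T_{\Om^*})$, where $T_{\Om^*}$ acts from $H^{p'}_m$ to $H^{p'}_n$. We write $u=T_\Om f$, $v=T_{\Om^*}h$, $Q=h^*\Om f$ and
\[
[f,h]=\inn{u}{h}-\inn{f}{v}.
\]

\begin{lemma}\label{L:cut}
Let $\rho_j:\BT\to(0,1]$ be measurable, with $\rho_jQ\in L^2$ and $\delta_j:=\int\log(1/\rho_j)\,d\si\to0$. Then
\[
|[f,h]|^2\leq32\liminf_{j\to\infty}\delta_j\|\rho_jQ\|_2^2.
\]
\end{lemma}

\begin{proof}[\bf Proof]
Let $e_j$ be outer with $|e_j|=\rho_j$ and $e_j(0)=\exp(-\delta_j)$. Then $\|1-e_j\|_2^2\leq2-2e_j(0)\leq2\delta_j$. By \eqref{graph} we have $Q-h^*u\in N_0^-$ and $Q-v^*f\in N_0^+$. So, by (F1), the integrable functions $\ov{e_j}^2(Q-h^*u)$ and $e_j^2(Q-v^*f)$ have integral zero. Therefore
\[
\int(\ov{e_j}^2h^*u-e_j^2v^*f)\,d\si=\int(\ov{e_j}^2-e_j^2)Q\,d\si.
\]
The left hand side tends to $[f,h]$, since $e_j\to1$ boundedly in measure. As $|\ov{e_j}^2-e_j^2|\leq4\rho_j|1-e_j|$, the right hand side has modulus at most $4(2\delta_j)^{1/2}\|\rho_jQ\|_2$.
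\end{proof}

The ``if'' part of the next result is a form of Aleksandrov's theorem on the $A$-integral \cite{Al}. That theorem has been used in a related way to study cyclic vectors in de Branges-Rovnyak spaces \cite{Be,FL}.

\begin{proposition}\label{P:weak}
We have $[z^jf,h]=0$ for all $j\geq0$ if and only if $Q\in\wL$. In that case, with an absolute constant $c$,
\begin{equation}\label{weak}
t\,\si(|Q|>t)\leq c\,(\|f\|_p+\|u\|_p)(\|h\|_{p'}+\|v\|_{p'})\quad(t>0).
\end{equation}
\end{proposition}

\begin{proof}[\bf Proof]
If all $[z^jf,h]$ vanish, then $\psi h=\BP(f^*v-u^*h)$ by \eqref{gen}. Since $\ov{Q}=u^*h+\psi h$, (F2) gives $Q\in\wL$ and \eqref{weak}.

Conversely, let $Q\in\wL$ and take $\rho_j=\min\{1,j/|Q|\}$. Then
\[
\delta_j=\int_j^\infty\si(|Q|>s)\,\frac{ds}{s}=o(1/j),\qquad
\|\rho_jQ\|_2^2=2\int_0^js\,\si(|Q|>s)\,ds=O(j).
\]
Lemma \ref{L:cut} yields $[f,h]=0$. The same applies after multiplying $f$ by a power of $z$, since this does not change $|Q|$.
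\end{proof}

\section{The adjoint of $T_\Om$}\label{S:max}

This section contains the proof of Theorem \ref{T:main2}. We begin with the adjoint of the smaller operator.

\begin{lemma}\label{L:dual}
For $\Om\in\cL_{m\times n}$ we have $(T_\Om^0)^*=T_{\Om^*}$.
\end{lemma}

\begin{proof}[\bf Proof]
Let $T_{\Om^*}h=v$ and $f\in\Dom(T_\Om^0)$. Then $(h^*\Om-v^*)f\in L^1\cap N_0^+$ has integral zero, that is, $\inn{T^0_\Om f}{h}=\inn{f}{v}$.

Conversely, suppose the last identity holds for all $f\in\Dom(T_\Om^0)$. Take $f=az^jx$, with $a$ as in the proof of Lemma \ref{L:basic}, $j\geq0$ and $x\in\BC^n$. It follows that the Fourier coefficients of $a(h^*\Om-v^*)\in L^{p'}$ with nonpositive index vanish. Hence $h^*\Om-v^*\in N_0^+$, which means $T_{\Om^*}h=v$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T:main2}]
Lemma \ref{L:dual}, applied to $\Om^*$, shows that $T_\Om^*=(T^0_{\Om^*})^{**}$ is the closure of $T^0_{\Om^*}$. The function $A$ exists by (F3), and $A^*A+\Phi^*\Phi=I$. For $h\in H^{p'}_m$ the function $k=A^{-1}h$ is in $N^+$ and satisfies $|k|^2=|h|^2+|\Om^*h|^2$. By (F1), $\Dom(T^0_{\Om^*})=AH^{p'}_m$.

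The graph of $T^0_{\Om^*}$ is therefore the range of the bounded injective operator $Xk=(Ak,T_\Phi k)$ on $H^{p'}_m$. It is closed if and only if $X$ is bounded below, and then the formulas for the domain, kernel and range follow at once.

Let $H_\Phi k=(I-\BP)\Phi k$. For $p=2$ we have $\|Xk\|^2=\|k\|^2-\|H_\Phi k\|^2$. The matrix Nehari theorem \cite{Pe} states that $\|H_\Phi\|=\dist(\Phi,H^\infty)$, which gives the criterion.

For general $p$ we have $\|k\|\leq\|Ak\|+\|T_\Phi k\|+\|H_\Phi k\|$. If $\Phi\in H^\infty+C(\BT)$, then $H_\Phi$ is a norm limit of finite rank operators. A sequence of unit vectors $k_j$ with $Xk_j\to0$ would then have a convergent subsequence, contradicting the injectivity of $X$. So $X$ is bounded below. If $\Om$ is rational, then $A$ is rational by the matrix Fej\'er-Riesz theorem \cite{RR}. Thus $\Phi$ is rational and bounded on $\BT$, hence continuous.
\end{proof}

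For scalar rational $\om$ the outer functions $A$ and $q_0$ have comparable moduli. So $AH^{p'}=q_0H^{p'}$, and we recover the formula for $T_\om^*$ from \cite{G3}. In general the closure is needed.

\begin{example}
Let $p=2$, $\theta(z)=\exp\frac{z+1}{z-1}$ and $\om^*=\ov{\theta}/(1-z)$. Then $\Phi=\ov{\theta}b$, where $b=A/(1-z)\in H^\infty$ is rational and $|b(1)|=1$. As $\theta(r)\to0$ for $r\uparrow1$, we have $\|b-\theta k\|_\infty\geq1$ for all $k\in H^\infty$. Thus $\dist(\Phi,H^\infty)=1$, and $\Dom(T_\om^*)$ is strictly larger than $AH^2=(1-z)H^2$.
\end{example}

\section{The adjoint of a Sarason-Toeplitz operator: General case}\label{S:general}

To prove Theorem \ref{T:main1} we first have to construct the symbol. This rests on the following lemma.

\begin{lemma}\label{L:det}
Let $\cD$ be a dense subspace of $H^r_l$, $1<r<\infty$. Let $\chi$ be a row of length $l$, consisting either of formal power series or of measurable functions on $\BT$. If $\chi f\in N^+$ for all $f\in\cD$, then $\chi\in N^+$.
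\end{lemma}

\begin{proof}[\bf Proof]
Choose $l\times l$ matrix functions $F_j$ with columns in $\cD$ and $F_j\to I$ in $H^r$. Then $d_j=\det F_j\to1$ in $H^{r/l}$, and we may assume $d_j(0)\neq0$. We have $d_j\chi=(\chi F_j)\operatorname{adj}F_j\in N^+$. Hence each nonzero entry of $\chi$ is the Taylor series, or the boundary function, of a quotient $\vph/\theta$, where $\vph\in N^+$ and $\theta$ is inner and co-prime with the inner factor of $\vph$. Since $d_j\vph/\theta\in N^+$, every $d_j$ lies in the closed subspace $\theta H^{r/l}$. So does the limit $1$, and $\theta$ is constant.
\end{proof}

\begin{proposition}\label{P:symbol}
Let $T\,(H^p_n\to H^p_m)$ be a Sarason-Toeplitz operator. There is a unique $\Om\in\cL_{m\times n}$ with $T\subset T_\Om$. Moreover, $T^*\subset T_{\Om^*}$.
\end{proposition}

\begin{proof}[\bf Proof]
Let $f\in\Dom(T)$ and $u=Tf$. Following \cite{R16}, define the formal row $\psi=\sum_{i\geq1}\psi_iz^i$ by $\psi_i^*=(Tz^if)(0)$. By (S2) and induction, $T(z^jf)$ equals the right hand side of \eqref{shift}. For $h\in\Dom(T^*)$ and $v=T^*h$, identity \eqref{gen} therefore gives
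\[
\psi h=\BP(f^*v-u^*h)\in N^+.
\]
Since $\Dom(T^*)$ is dense, Lemma \ref{L:det} shows that $\psi\in N_0^+$. We may thus define the function $y_f=u+\psi^*\in\cL$ on $\BT$. By (F2), $f^*v-u^*h-\psi h\in N_0^-$, that is,
\begin{equation}\label{key}
h^*y_f-v^*f\in N_0^+\quad(h\in\Dom(T^*),\ v=T^*h).
\end{equation}

Let $k\in H^\infty$ be a scalar function for which $ky_f$ is bounded. Multiply \eqref{key} by $k$ and integrate. By (F1) we get $\inn{\BP(ky_f)}{h}=\inn{kf}{T^*h}$ for all $h\in\Dom(T^*)$. Because $T=T^{**}$, this says
\begin{equation}\label{mult}
kf\in\Dom(T)\ands T(kf)=\BP(ky_f).
\end{equation}

By density there are $f_1,\ldots,f_n\in\Dom(T)$ such that $F=[f_1\ \cdots\ f_n]$ has $\det F(0)\neq0$. Define
\[
\Om=[y_{f_1}\ \cdots\ y_{f_n}]F^{-1}.
\]
Then $\Om\in\cL$, since $\log|\det F|\in L^1$. Let $f\in\Dom(T)$ be arbitrary. Cramer's rule gives a relation $k_0f=\sum_{i=1}^nk_if_i$ with $k_0,\ldots,k_n\in N^+$ and $k_0\neq0$. After multiplication by a suitable outer function, the $k_i$ and the functions $k_0y_f$ and $k_iy_{f_i}$ are all bounded. Multiply the relation by $z^j$ and apply \eqref{mult} to each term:
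\[
\BP\Big(z^j\Big(k_0y_f-\sum_{i=1}^nk_iy_{f_i}\Big)\Big)=0\quad(j\geq0).
\]
Hence $k_0y_f=\sum k_iy_{f_i}=\Om\sum k_if_i=k_0\Om f$. So $\Om f=y_f=Tf+\psi^*$, and $T\subset T_\Om$.

If also $T\subset T_{\Om'}$, then \eqref{shift} shows that $(\Om'f-Tf)^*$ has Taylor series $\psi$. Thus $\Om'F=\Om F$ and $\Om'=\Om$.

Finally, let $h\in\Dom(T^*)$ and $v=T^*h$. By \eqref{key}, the row $\chi=z^{-1}(h^*\Om-v^*)$ satisfies $\chi f\in N^+$ for all $f\in\Dom(T)$. Lemma \ref{L:det} gives $\chi\in N^+$, which means $T_{\Om^*}h=v$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T:main1}]
Let $T$ be a Sarason-Toeplitz operator and let $\Om$ be as in Proposition \ref{P:symbol}. From $T^*\subset T_{\Om^*}$ and Lemma \ref{L:dual} we get $T_\Om^0\subset T$. A function $h\in\Dom(T_{\Om^*})$ belongs to $\Dom(T^*)$ exactly when $[f,h]=0$ for all $f\in\Dom(T)$. By (S1) and Proposition \ref{P:weak},
\begin{equation}\label{adj0}
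\Dom(T^*)=\{h\in\Dom(T_{\Om^*})\mid h^*\Om f\in\wL\mbox{ for all }f\in\Dom(T)\}.
\end{equation}
The condition on $h^*\Om f$ is unaffected when $h$ is multiplied or divided by $z$. Hence $T^*$ inherits (S1)--(S3) from $T_{\Om^*}$. Applying this to $T^*$ shows that $T=T^{**}$ satisfies (S3).

Next let $\Om\in\cL_{m\times n}$ be arbitrary and let $G$ be outer with columns in $\Dom(T_\Om)$. If $v\in H^{p'}_n$ annihilates $G\cP_n$, then $v^*G\in N_0^+$, so $v\in N_0^-$ and $v=0$. Thus $T_{\Om,G}$ is densely defined. By the closed graph theorem, multiplication by $z$ is bounded on $\Dom(T_\Om)$ in the graph norm. So $T_{\Om,G}$ satisfies (S1), and it is a Sarason-Toeplitz operator with symbol $\Om$. Its adjoint is the restriction of $T_{\Om^*}$ to those $h$ for which $[z^jGx,h]=0$ for all $j\geq0$ and $x\in\BC^n$. By Proposition \ref{P:weak} this is \eqref{adj}.

It remains to find such a $G$ for a given Sarason-Toeplitz operator $T$ with symbol $\Om$. Choose $f_1,f_2,\ldots\in\Dom(T)$ whose span is dense in the graph norm, such that
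\[
\|f_j\|_p+\|Tf_j\|_p\leq4^{-j}
\]
and $F=[f_1\ \cdots\ f_n]$ has $\det F(0)\neq0$. Set $\Delta=\sum_jf_jf_j^*$. Then $\|\Delta\|^{1/2}\leq\sum|f_j|\in L^p$ and $\det\Delta\geq|\det F|^2$. By (F3) and (F1), $\Delta=GG^*$ with $G\in H^p$ outer.

The columns $\theta_j=G^{-1}f_j\in N^+$ satisfy $\sum\theta_j\theta_j^*=I$. Hence $\theta_j\in H^\infty$, $|\theta_j|\leq1$ and $G=\sum f_j\theta_j^*$. For $x\in\BC^n$ put $y=\sum(Tf_j)\theta_j^*x\in L^p_m$. With $a$ as in the proof of Lemma \ref{L:basic},
\[
\ov{a}(\Om Gx-y)=\sum_j\ov{a}(\Om f_j-Tf_j)\,\theta_j^*x.
\]
The series converges in $L^p$ and its terms lie in the kernel of $\BP$. Therefore $\Om Gx-y\in N_0^-$, and $Gx\in\Dom(T_\Om)$.

We show that $T$ and $T_{\Om,G}$ have the same adjoint. For $h\in\Dom(T_{\Om^*})$ set $Q_j=h^*\Om f_j$, so that
\[
|h^*\Om G|^2=\sum_j|Q_j|^2.
\]
If $h^*\Om G\in\wL$, then every $Q_j$ is in $\wL$. So $[f_j,h]=0$ for all $j$, and $h\in\Dom(T^*)$. Conversely, let $h\in\Dom(T^*)$. We have
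\[
t\,\si(|h^*\Om G|>t)\leq\sum_jt\,\si(|Q_j|>2^{-j}t).
\]
By \eqref{adj0} each term tends to $0$ as $t\to\infty$. By \eqref{weak} the $j$-th term is at most $c_h2^{-j}$, with $c_h$ depending only on $h$. Hence $h^*\Om G\in\wL$. Thus $T^*=T_{\Om,G}^*$, and $T=T_{\Om,G}$.
\end{proof}

\section{The case $p=2$}\label{S:two}

We now prove Theorem \ref{T:main3}. The method is modelled on the work of Hitt \cite{Hi} and Sarason \cite{S88} on nearly invariant subspaces. See \cite{AM} for related results on shift invariant subspaces of de Branges-Rovnyak spaces.

Let $(B,C)\in\cS_{n\times m}\times\cS_{m\times n}$, not necessarily admissible. The function $\Theta_B=\left[\begin{smallmatrix}-B\\A_B\end{smallmatrix}\right]$ is inner and $A_B$ is invertible on $\BD$, so $\|B(z)\|<1$ there. Define
\[
R=(I+BC)^{-1},\quad W=2R-I,\quad G=A_CR,\quad U=A_BCR,\quad\Psi=BA_B^{-1},
\]
and let $\Om$ be as in \eqref{BC}. The function $W=(I-BC)(I+BC)^{-1}$ has positive real part. Hence $R\in N^+$, and $G$ is outer. The real part of $W$ is the Poisson integral of the Herglotz measure $d\mu=\re W\,d\si+d\mu_s$, where $\mu_s\geq0$ is singular. From $A_B^*A_B=I-B^*B$ and $A_C^*A_C=I-C^*C$ we find that, on $\BT$,
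\begin{equation}\label{ids}
\begin{gathered}
G^*G+U^*U=R^*(I-C^*B^*BC)R=\re W,\\
2\Psi U=I-W,\qquad\Om G=U+\Psi^*.
\end{gathered}
\end{equation}
In particular $G,U\in H^2$, and the columns of $G$ are in $\Dom(T_\Om)$.

The first lemma is essentially known; see \cite{S08} for scalar $B$ and \cite{GRS} for rows.

\begin{lemma}\label{L:K}
The graph of $T_{\Psi^*}$ is $\cK_B:=H^2_{n+m}\ominus\Theta_BH^2_m$. Its domain is $\cH(B)$, and $\cP_n$ is a core.
\end{lemma}

\begin{proof}[\bf Proof]
A pair $(\vph,\eta)\in H^2_{n+m}$ is in $\cK_B$ if and only if $B^*\vph-A_B^*\eta\in N_0^-$. As $A_B$ is outer, this means $\Psi^*\vph-\eta\in N_0^-$. The reproducing kernel of $\cK_B$ is $(I-\Theta_B(z)\Theta_B(w)^*)/(1-z\ov{w})$. Its upper left block is the kernel of $\cH(B)$, which identifies the domain.

By \eqref{shift}, $T_{\Psi^*}(z^jx)=\sum_{i=0}^j\Psi_i^*xz^{j-i}$, where the $\Psi_i$ are the Taylor coefficients of $\Psi$. If $(\vph,\eta)\in\cK_B$ is orthogonal to all pairs $(z^jx,T_{\Psi^*}z^jx)$, it follows that $\vph=-\Psi\eta$. Then $(\vph,\eta)=\Theta_Bk$ with $k=A_B^{-1}\eta\in N^+$ and $|k|^2=|\vph|^2+|\eta|^2$. So $k\in H^2_m$, and $(\vph,\eta)=0$.
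\end{proof}

\begin{lemma}\label{L:norm}
For $\vph\in\cP_n$ and $\eta=T_{\Psi^*}\vph$ we have $T_\Om G\vph=U\vph+\eta$ and
\[
\|G\vph\|^2+\|U\vph+\eta\|^2=\|\vph\|^2+\|\eta\|^2-\int\vph^*\,d\mu_s\,\vph.
\]
\end{lemma}

\begin{proof}[\bf Proof]
The first claim follows from $\Om G=U+\Psi^*$. In terms of Taylor coefficients, $\inn{U\vph}{\eta}$ is the finite sum $\sum_j\vph_j^*(\Psi U\vph)_j$. Hence, by \eqref{ids},
\[
2\re\inn{U\vph}{\eta}=\lim_{r\uparrow1}\int\vph(rz)^*(I-\re W(rz))\vph(rz)\,d\si=\|\vph\|^2-\int\vph^*\,d\mu\,\vph.
\]
Now add $\|\eta\|^2$ and $\|G\vph\|^2+\|U\vph\|^2=\int\vph^*(\re W)\vph\,d\si$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T:main3}]
Let $(B,C)$ be admissible and set $T=T[B,C]:=T_{\Om,G}$. By the two lemmas, multiplication by
\[
E=\mat{G&0\\U&I}
\]
maps a dense subspace of $\cK_B$ isometrically onto the graph of $T_\Om|_{G\cP_n}$. Norm convergence implies pointwise convergence in $\BD$, so it maps $\cK_B$ isometrically onto the graph of $T$. This proves \eqref{BC}.

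\emph{The adjoint.} Mark with a tilde the objects associated with $(C,B)$. We have $GB=A_CB(I+CB)^{-1}=\wtil{U}$ and $A_B-UB=A_B(I+CB)^{-1}=\wtil{G}$. Put
\[
X=\mat{G\\U},\qquad Y=E\Theta_B=\mat{-\wtil{U}\\\wtil{G}},\qquad J=\mat{0&I_m\\-I_n&0}.
\]
The reproducing kernel $K$ of the graph $E\cK_B$ satisfies
\begin{equation}\label{kernel}
(1-z\ov{w})K(z,w)=\mat{0&0\\0&I_m}+X(z)X(w)^*-Y(z)Y(w)^*.
\end{equation}
The graph of $T^*$ is the image under $J$ of the orthogonal complement of $E\cK_B$. Its kernel is thus $K_*(z,w)=J\big((1-z\ov{w})^{-1}I-K(z,w)\big)J^*$. Since $JY=\wtil{X}$ and $JX=-\wtil{Y}$,
\[
(1-z\ov{w})K_*(z,w)=\mat{0&0\\0&I_n}+\wtil{X}(z)\wtil{X}(w)^*-\wtil{Y}(z)\wtil{Y}(w)^*.
\]
The matrix $\wtil{E}(z)$ is invertible for $z\in\BD$. By the computation that gave \eqref{kernel}, $K_*$ is the kernel of the space $\wtil{E}\cK_C$ with the norm carried over from $\cK_C$. Hence $\wtil{E}$ maps $\cK_C$ isometrically onto the graph of $T^*$. Lemma \ref{L:norm} for $(C,B)$, with constant $\vph$, now gives $\wtil{\mu}_s=0$. So $(C,B)$ is admissible and $T^*=T[C,B]$.

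\emph{Existence of the pair.} Let $T$ be any Sarason-Toeplitz operator, with symbol $\Om$, and give $\cD=\Dom(T)$ the graph inner product. By (S3), $z\cD=\{f\in\cD\mid f(0)=0\}$. This subspace is closed, and it has codimension $n$ because $\cD$ is dense in $H^2_n$. Let the columns of $G$ be the orthonormal basis of $\cD\ominus z\cD$ for which $G(0)>0$. Write $U=TG$ and $\Om G=U+\Psi^*$ with $\Psi\in N_0^+$.

Each $f\in\cD$ decomposes orthogonally as $f=Gx_0+zf_1$. By (S2), $Tf=Ux_0+y_0+zTf_1$ with $y_0\in\BC^m$, and
\[
\|f\|_\cD^2=|x_0|^2+|y_0|^2+\|f_1\|_\cD^2.
\]
Repeat this with $f_1$, and so on. We obtain $\vph=\sum x_jz^j$ and $\eta=\sum y_jz^j$ in $H^2$ with $f=G\vph$ and $Tf=U\vph+\eta$. Lemma \ref{L:det}, applied to the rows of $G^{-1}$, shows that $G$ is outer. Also $\Psi^*\vph-\eta=\Om f-Tf\in N_0^-$, so
\begin{equation}\label{incl}
\cD\subset G\Dom(T_{\Psi^*}).
\end{equation}

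For $x,y\in\BC^n$ and $j\geq0$ we have $\inn{Gx}{z^jGy}_\cD=\delta_{j0}\,y^*x$. By \eqref{shift} these relations amount to
\[
\BP(G^*G+U^*U)=I-\Psi U=:R.
\]
Since $R(0)=I$, the function $R+R^*-I$ is the Poisson integral of $G^*G+U^*U$. In particular $\re R\geq\frac12I$, so $R^{-1}\in H^\infty$ and $R$ is outer. Let $A$ be outer with $AA^*=(I+\Psi^*\Psi)^{-1}$ and $A(0)>0$, and set
\begin{equation}\label{recover}
B=\Psi A,\qquad C=A^{-1}UR^{-1},\qquad A'=GR^{-1}.
\end{equation}
These functions are in $N^+$, we have $B(0)=0$, and $A'$ is outer with $A'(0)>0$. On $\BT$ we have $A^*A+B^*B=I$ and
\begin{align*}
R^*(A'^*A'+C^*C)R&=G^*G+U^*U+(\Psi U)^*\Psi U\\
&=R+R^*-I+(I-R)^*(I-R)=R^*R.
\end{align*}
Hence $B\in\cS_{n\times m}$, $C\in\cS_{m\times n}$, $A=A_B$ and $A'=A_C$. Moreover $BC=\Psi UR^{-1}=R^{-1}-I$. Thus $R$, $G$, $U$, $\Psi$ and $\Om$ are the functions associated with $(B,C)$, and the pair is admissible because $d\mu=(G^*G+U^*U)\,d\si$. As $T$ is closed and $G\cP_n\subset\cD$, we have $T[B,C]\subset T$. Equality follows from \eqref{incl} and Lemma \ref{L:K}.

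\emph{Uniqueness of the pair.} Suppose $T=T[B,C]$ with $B(0)=0$. Then $\Psi(0)=0$, so the constant pairs $(x,0)$ lie in $\cK_B$. They are orthogonal to all $(\vph,\eta)\in\cK_B$ with $\vph(0)=0$. Hence the columns of $G=A_CR$ form the orthonormal basis of $\cD\ominus z\cD$ with $G(0)>0$. So $T$ determines $G$, $U=TG$, $\Psi$ and $R=I-\Psi U$. It also determines $A_B$, because $A_BA_B^*=(I+\Psi^*\Psi)^{-1}$. Therefore $B$ and $C$ are given by \eqref{recover}.
\end{proof}

\section{Uniqueness, symmetric operators and selfadjointness}\label{S:symmetric}

By Theorems \ref{T:main1} and \ref{T:main2}, the smallest Sarason-Toeplitz operator with symbol $\Om$ is the closure $T_{\Om^*}^*$ of $T_\Om^0$, and the largest is $T_\Om$. So there is only one if and only if $T_\Om^*=T_{\Om^*}$, that is, if and only if $[\,\cdot\,,\cdot\,]$ vanishes identically.

\begin{proof}[\bf Proof of Theorem \ref{T:main4}]
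Suppose $[f,h]\neq0$ for some $f\in\Dom(T_\Om)$ and $h\in\Dom(T_{\Om^*})$. We show that \eqref{logint} fails. Put $k=|f||h|\in L^1$ and $\gamma(s)=\int\log(1+k^2/s^2)\,d\si$. Then $s^2\gamma(s)$ is positive and increasing, and
\[
\int_0^\infty\gamma(s)\,ds=\pi\|k\|_1<\infty.
\]
For $s,t>0$ the function $\rho=\min\{1,t/\|\Om\|\}\min\{1,s/k\}$ satisfies
\[
\int\log(1/\rho)\,d\si\leq\Lambda(t)+\gamma(s),\qquad
\|\rho\,h^*\Om f\|_2^2\leq t^2\|\min\{k,s\}\|_2^2\leq2t^2s^2\gamma(s).
\]
Both $\Lambda$ and $\gamma$ decrease to $0$. So Lemma \ref{L:cut} provides $c_1>0$ and $t_0\geq1$ such that
\[
t^2s^2\gamma(s)\big(\Lambda(t)+\gamma(s)\big)\geq c_1\quad(s,t\geq t_0).
\]
Also $s^{-2}\leq c_2\gamma(s)$ for $s\geq t_0$. Hence there is $c_3>0$ such that $ts\gamma(s)\geq c_3$ whenever $s,t\geq t_0$ and $\Lambda(t)\leq s^{-2}$. With $\tau(s)=\inf\{t\geq t_0\mid\Lambda(t)\leq s^{-2}\}$ this gives
\[
\gamma(s)\geq\frac{c_3}{s\,\tau(s)}=\frac{c_3}{s}\int_{\tau(s)}^\infty\frac{dt}{t^2}\quad(s\geq t_0).
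\]
Integrating over $s$ and changing the order of integration, we get
\[
\pi\|k\|_1\geq c_3\int_{t_0}^\infty\log^+\Big(\frac{1}{t_0\sqrt{\Lambda(t)}}\Big)\frac{dt}{t^2}.
\]
Thus \eqref{logint} fails, and the first claim is proved.

Write $\lambda(t)=\si(\|\Om\|>t)$. We always have $\lambda(et)\leq\Lambda(t)$. If $\log^+\|\Om\|\in L^r$ with $1<r<\infty$, then H\"older's inequality gives $\Lambda(t)\leq c\lambda(t)^{1-1/r}$ for $t\geq1$. So in that case \eqref{logint} and \eqref{logint2} are equivalent.

Now suppose \eqref{logint2} fails. Let $w$ be the decreasing rearrangement of $\|\Om\|$ on $(0,1)$, and let $w_1=\max\{w,1\}$. Then
\[
\int_0^1\frac{dx}{xw_1(x)}=\int_0^1\frac{dx}{x}\int_{w_1(x)}^\infty\frac{dt}{t^2}=\int_1^\infty\log\frac{1}{\lambda(t)}\,\frac{dt}{t^2}<\infty.
\]
Regard $w$ and $w_1$ as functions of $e^{i\vartheta}$ via $x=|\vartheta|/\pi$, $|\vartheta|<\pi$. The function $\beta(z)=-i(1+z)/(1-z)$ is in $N^+$ and equals $\cot(\vartheta/2)$ on $\BT$. Hence $|\beta|/w_1$ is integrable, and so is its logarithm. Let $F\in H^1$ be outer with this modulus and $F(0)>0$. Put
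\[
f=F^{1/p},\qquad h=F^{1/p'},\qquad\om_1=\beta/(f\ov{h}).
\]
Then $|\om_1|=w_1$, and $\om_1$ is real if $p=2$. Since $\om_1f=\ov{\beta/h}$ and $\om_1^*h=\ov{\beta/f}$, we read off from \eqref{graph} that $T_{\om_1}f=i/h(0)$ and $T_{\om_1^*}h=i/f(0)$. Therefore $[f,h]=2i\neq0$.

Finally, $\om=\om_1w/w_1$ has the required distribution and differs from $\om_1$ by a bounded function. Such a change affects neither the domains nor the form $[\,\cdot\,,\cdot\,]$.
\end{proof}

The following corollary extends the symmetry criterion in \cite[Theorem 1.3]{G3}.

\begin{corollary}\label{C:symm}
Let $p=2$ and $\Om\in\cL_{n\times n}$.
\begin{itemize}
\item[(1)] $T_{\Om,G}$ is symmetric if and only if $\Om=\Om^*$ and $G^*\Om G\in\wL$.
\item[(2)] $T_\Om^*$ is symmetric if and only if $\Om=\Om^*$.
\item[(3)] If $\Om=\Om^*$ satisfies \eqref{logint}, then $T_\Om$ is selfadjoint. If in addition $\Om\in L^2$, then the block Toeplitz matrix of $\Om$ is essentially selfadjoint on $\cP_n$.
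\end{itemize}
\end{corollary}

\begin{proof}[\bf Proof]
If a Sarason-Toeplitz operator $T$ with symbol $\Om$ is symmetric, then $T\subset T^*\subset T_{\Om^*}$, so $\Om=\Om^*$ by uniqueness of the symbol. Now let $\Om=\Om^*$. The operator $T_{\Om,G}^*$ is a closed restriction of $T_\Om$ satisfying (S1). So it extends $T_{\Om,G}$ exactly when its domain contains the columns of $G$, and (1) follows from \eqref{adj}. Also $T_\Om^*\subset T_{\Om^*}=T_\Om^{**}$, which gives (2).

The first claim of (3) is contained in Theorem \ref{T:main4}. For $\Om\in L^2$ the closure of the Toeplitz matrix is $T_{\Om,I}$, and this equals $T_\Om$ because there is only one Sarason-Toeplitz operator with symbol $\Om$.
\end{proof}

\begin{example}\label{E:log}
Let $p=2$ and $\om(e^{i\vartheta})=\operatorname{sgn}(\vartheta)\log^\alpha(e\pi/|\vartheta|)$ with $\alpha>0$. This symbol is in $L^r$ for all $r<\infty$, and $T_{\om,1}$ is the closure of $T_\om^0$. For $\alpha\leq1$ condition \eqref{logint2} holds. For $\alpha>1$ it fails, and $\om$ is the function constructed in the proof of Theorem \ref{T:main4}. So the Toeplitz matrix of $\om$ is essentially selfadjoint if and only if $\alpha\leq1$.
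\end{example}

\section{Comparison with the operators defined for rational symbols}\label{S:rational}

Let $\Rat_0(\BT)$ be the space of strictly proper rational functions with all poles on $\BT$. In \cite{G1,G3,G4} the operator with rational symbol is defined as in \eqref{TOm}, but with $\rho\in\Rat_0(\BT)$.

\begin{proposition}\label{P:rat}
For a rational matrix function $\Om$ the two definitions of $T_\Om$ agree, and $\cP_n$ is a core of $T_\Om$.

If $\om$ is a scalar rational function and $q_0$ is the monic polynomial whose roots are its poles on $\BT$, with multiplicities, then the Sarason-Toeplitz operators with symbol $\om$ are the operators $T_{\om,r}$ with $r$ a monic divisor of $q_0$. We have
\[
\Dom(T_{\om,r})=q_0H^p+r\cP\ands T_{\om,r}^*=T_{\om^*,q_0/r}.
\]
In particular, if $\om$ is real on $\BT$ and $p=2$, one of them is selfadjoint if and only if all poles of $\om$ on $\BT$ have even order.
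\end{proposition}

\begin{proof}[\bf Proof]
Since $\Rat_0(\BT)\subset N_0^-$, our operator extends the earlier one. For the converse, partial fractions allow us to discard a bounded term and assume $\Om=P/q$, with $P$ a matrix polynomial and $q$ a polynomial of degree $d$ with all roots on $\BT$. Let $f\in\Dom(T_\Om)$ and $\rho=\Om f-T_\Om f$. Then $q\rho\in H^p$ and $z^{-d}q\rho\in N_0^-$. By (F1), $q\rho$ is a polynomial of degree less than $d$, so $\rho\in\Rat_0(\BT)$.

Partial fractions also show that $\cP_n\subset\Dom(T_\Om)$. Let $h\in\Dom(T_{\Om,I}^*)$. Then $\Om^*h$ lies in $L^{p'}+\Rat_0(\BT)$ and, by \eqref{adj}, in $\wL$. A rational function with a pole on $\BT$ is not in $\wL$. So $\Om^*h\in L^{p'}$ and $h\in\Dom(T_\Om^*)$. Hence $T_{\Om,I}=T_\Om$.

In the scalar case $T_\om^0$ is closed with domain $q_0H^p$, by Theorem \ref{T:main2}. Finite dimensional extensions of it are closed, so $\Dom(T_\om)=q_0H^p+\cP$. By Theorem \ref{T:main1}, the Sarason-Toeplitz operators with symbol $\om$ correspond to the $z$-invariant subspaces of $\Dom(T_\om)/q_0H^p\cong\cP/q_0\cP$. These are the ideals generated by the divisors $r$ of $q_0$. For $h=q_0k+s$ with $k\in H^{p'}$ and $s\in\cP$, we have $\ov{h}\om r\in\wL$ if and only if $q_0$ divides $sr$. Now apply \eqref{adj}. For real $\om$, selfadjointness of $T_{\om,r}$ means $r^2=q_0$.
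\end{proof}

In \cite[Section 2]{G5} it is asked whether a block Toeplitz matrix with analytic part in $H^p$ extends from the polynomials to a Sarason-Toeplitz operator, and whether the extension is unique.

\begin{corollary}
Let $[a_{i-j}]_{i,j\geq0}$ be a Toeplitz matrix with $m\times n$ blocks such that $U=\sum_{j\geq0}a_jz^j$ is in $H^p$. The operator it defines on $\cP_n$ has a Sarason-Toeplitz extension if and only if $\Psi=\sum_{j\geq1}a_{-j}^*z^j$ is in $N^+$. In that case, with $\Om=U+\Psi^*$, the smallest extension is $T_{\Om,I}$ and the largest is $T_\Om$. They coincide if $\Om$ is rational or satisfies \eqref{logint}. For every $p$ they can differ, even for a scalar symbol that is in $L^r$ for all $r<\infty$.
\end{corollary}

\begin{proof}[\bf Proof]
If there is an extension, with symbol $\Om$, then \eqref{shift} shows that $\Psi\in N^+$ and $\Om=U+\Psi^*$. The extension then lies between $T_{\Om,I}$ and $T_\Om$. Conversely, if $\Psi\in N^+$, then both operators extend the matrix, again by \eqref{shift}. They coincide in the stated cases by Proposition \ref{P:rat} and Theorem \ref{T:main4}.

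For the last claim, Theorem \ref{T:main4} provides $\om$ with $T_\om^*\neq T_{\om^*}$ and with $|\om|$ distributed as in Example \ref{E:log} for $\alpha=2$. Since $\om\in L^p$, the operator $T_{\om,1}$ is the closure of $T_\om^0$, and this differs from $T_\om$.
\end{proof}

\end{document}
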